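\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypH}{Hypothesis H}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Sums of a square and two cubes under Schinzel's hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Schinzel's Hypothesis H implies that every integer is of the form $x^2+y^3+z^3$ with $x,y,z\in\Z$. This is a conditional answer to a question of Jagy and Kaplansky; the unconditional question is not settled here. Under the same hypothesis, a single Hilbert symbol gives the only obstruction to strong approximation for $ax^2+y^3+z^3=n$, provided that $n$ is not twice a cube.
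\end{abstract}

\section{Introduction}

Let $a$ and $n$ be non-zero integers, and let $W\subseteq\mathbb{A}^3$ be the smooth surface
\begin{equation}\label{W}
ax^2+y^3+z^3=n.
\end{equation}
Jagy and Kaplansky \cite{JK} studied the question whether $W(\Z)\neq\emptyset$ for every $n$ when $a=1$. The cubes may have either sign.

Davenport and Heilbronn \cite{DH} proved that almost all positive integers are sums of a square and two cubes. Jagy and Kaplansky found a representation of every $n$ between $-4\cdot10^6$ and $2\cdot 10^6$. For two squares and one cube, polynomial identities represent all integers (see \cite{JK}). We know of no such covering for one square and two cubes. Our main results rest on the following conjecture.

\begin{hypH}[\cite{SS}]
Let $f_1,\ldots,f_k\in\Z[t]$ be irreducible over $\Q$, with positive leading coefficients. Suppose that no prime divides $f_1(t)\cdots f_k(t)$ for all $t\in\Z$. Then $f_1(t),\ldots,f_k(t)$ are simultaneously prime for infinitely many positive integers $t$.
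\end{hypH}

\begin{theorem}\label{TH1}
Assume Hypothesis H. Then every integer is of the form $x^2+y^3+z^3$ with $x,y,z\in\Z$.
\end{theorem}

We have not been able to remove the hypothesis, so Theorem \ref{TH1} falls short of a solution of the problem. It is deduced from a description of the local solutions of (\ref{W}) that can be approximated by integer solutions. For $P=(x,y,z)\in W(\Q_p)$ with $y+z\neq0$, let
\[
\iota_p(P):=(y+z,\,an)_p
\]
be the Hilbert symbol. Put $\iota_\infty:=-1$ if $n<0<a$, and $\iota_\infty:=1$ otherwise.

\begin{theorem}\label{TH2}
Let $S$ be a finite set of primes containing those that divide $6an$. For each $p\in S$, let $P_p\in W(\Z_p)$ be a point with $y+z\neq0$.

(i) If the points $P_p$ can be simultaneously approximated, arbitrarily closely, by points of $W(\Z)$, then
\begin{equation}\label{rec}
\iota_\infty\prod_{p\in S}\iota_p(P_p)=1.
\end{equation}

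(ii) Assume Hypothesis H, and suppose that $n$ is not twice a cube. Then the converse holds.
\end{theorem}

Condition (\ref{rec}) is an integral Brauer--Manin condition in the sense of Colliot-Th\'el\`ene and Xu \cite{CX}. It can fail for every choice of local points. The next two statements are unconditional.

\begin{proposition}\label{PR1}
The equation $63x^2+y^3+z^3=-36$ is soluble in $\mathbb{R}$ and in every $\Z_p$, but not in $\Z$.
\end{proposition}

\begin{proposition}\label{PR2}
If $n\equiv1\pmod 3$, or $n\equiv0\pmod 9$, or $n\equiv80\pmod{192}$, then $n=x^2+y^3+z^3$ with $x,y,z\in\Z$.
\end{proposition}

The use of Hypothesis H together with reciprocity to find a soluble fibre in a pencil of conics is due to Colliot-Th\'el\`ene and Sansuc \cite{CS}. For integral points it was used by Gundlach \cite{Gu}, for sums of two squares and a power, and by Mitankin \cite{Mi}, for affine Ch\^atelet surfaces. In those problems the binary quadratic form is fixed. Harpaz \cite{Ha} treated certain pencils of affine conics with varying discriminant by descent.

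The conics $y+z=v$ on $W$ have discriminant proportional to $v$, and their class groups are out of control as $v$ varies. We therefore take $v=v_0q^2$, which fixes a real quadratic field $K$ and varies only a conductor $q$. Two difficulties remain. The first is a ray class group of $K$. We overcome it by forcing the number to be represented to have suitable auxiliary prime factors. The second is the conductor, which is removed by multiplying by a unit. For this we require both $q$ and $(q+1)/2$ to be prime. This is the device by which Schinzel and Sierpi\'nski \cite{SS} obtained primitive roots from Hypothesis H.

Section 2 treats the local conditions and proves Theorem \ref{TH2}(i) and Proposition \ref{PR1}. The field $K$ is chosen in \S3, where the lemmas on classes and units are proved. Hypothesis H is applied in \S4. Section 5 contains the proofs of Proposition \ref{PR2} and Theorem \ref{TH1}, and \S6 says what remains open.

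The letters $p,q,\ell$ denote primes, except that $q$ is also used as the variable of a polynomial. We write $\mathrm{N}$ for the norm from a quadratic algebra, and a bar for conjugation.

\section{Local solutions and reciprocity}

Put $v=y+z$ and $w=y-z$. Since $4(y^3+z^3)=v^3+3vw^2$, equation (\ref{W}) becomes
\begin{equation}\label{conic}
4ax^2+3vw^2=4n-v^3.
\end{equation}

\begin{lemma}\label{LE1}
(i) If $p\nmid 6a$, then $W(\Z_p)$ contains a point with $v\neq0$.

(ii) If $p\nmid6an$, then $\iota_p(P)=1$ for every $P\in W(\Z_p)$ with $v\neq0$.

(iii) We have $(v,an)_\infty=\iota_\infty$ at every point of $W(\mathbb{R})$ with $v\neq0$. The same holds for every real $v$ with $av<0$.
\end{lemma}

\begin{proof}
(i) As $p-1>3$, there is a unit $v$ with $v^3\not\equiv4n\pmod p$. The left side of (\ref{conic}) is then a unimodular binary form over $\Z_p$, so it represents every unit.

(ii) If $v$ is a unit, the symbol is trivial. If $p\mid v$, then $ax^2\equiv n\pmod p$, so $an$ is a square in $\Q_p$.

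(iii) If $an>0$, both sides are $1$. If $an<0$, then $y^3+z^3=n-ax^2$ has the sign of $n$, and so does $v$. This is also the sign of $-a$. Hence the symbol is $-1$ exactly when $n<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}(i)]
At an integer point close enough to all the $P_p$, the number $v$ is non-zero and has the same class in $\Q_p^\times/\Q_p^{\times2}$ as at $P_p$, for every $p\in S$. Apply the product formula to $(v,an)$, and use Lemma \ref{LE1}(ii) and (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{PR1}]
Real solubility is clear, and Lemma \ref{LE1}(i) covers the primes other than $2,3,7$. In $\Z_2$ take $x=1$, $z=0$ and $y^3=-99$. In $\Z_3$ take $x=0$, $v=-3$ and $w^2=13$. In $\Z_7$ take $x=z=0$ and $y^3=-36$.

An integer solution would satisfy
\[
v(v^2-3yz)=y^3+z^3=-9(7x^2+4).
\]
The right side is exactly divisible by $9$. Hence $3\mid v$ and $3\nmid yz$, and so $v$ is exactly divisible by $3$. Thus $v=-3k$, where $k$ is a positive divisor of $7x^2+4$. By quadratic reciprocity, every odd prime factor of $7x^2+4$ is a non-zero square modulo $7$. So is $2$. It follows that $\leg{v}{7}=\leg{-3}{7}=1$.

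On the other hand, $y^3+z^3\equiv-1\pmod7$, and the cubes modulo $7$ are $0$ and $\pm1$. So $7\mid yz$, and $v^3\equiv-1\pmod 7$. This gives $\leg{v}{7}=-1$, a contradiction.
\end{proof}

\section{Norms from a real quadratic field}

In this section and the next, we fix $S$ and points $P_p$ as in Theorem \ref{TH2}, satisfying (\ref{rec}). We also fix an open neighbourhood $\Omega_p\subseteq\Z_p^3$ of each $P_p$. We must find a point of $W(\Z)$ that lies in every $\Omega_p$. Nothing in the present section depends on Hypothesis H.

By Lemma \ref{LE1}(i) and (ii), we may assume that $7\in S$. Since $W$ is smooth, we may move $P_p$ slightly so that its coordinate $v_p$ also satisfies $v_p^3\neq4n$. This does not change $\iota_p(P_p)$.

\begin{lemma}\label{LE2}
There are distinct primes $\ell_1,\ell_2\notin S$ and an integer $v_0=s\ell_1\ell_2$, where all prime factors of $s$ lie in $S$, with the following properties.

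(i) We have $av_0<0$ and $v_0^3\neq4n$.

(ii) For each $p\in S$ there is a point of $W(\Z_p)\cap\Omega_p$ with $v=v_0$.

(iii) We have $\leg{an}{\ell_1}=\leg{an}{\ell_2}=1$.

(iv) Either $-3an$ is a square in $\Q$, or $\leg{-3an}{\ell_1}=-1$.
\end{lemma}

\begin{proof}
If $-3an$ is not a square, then $\sqrt{-3}\notin\Q(\sqrt{an})$. So there is a prime $\ell_1\notin S$ with $\leg{an}{\ell_1}=1$ and $\leg{-3}{\ell_1}=-1$. If $-3an$ is a square, take any $\ell_1\notin S$ with $\leg{an}{\ell_1}=1$. This gives (iv).

Let $s=-\operatorname{sgn}(a)\prod_{p\in S}p^{\ord_pv_p}$. By Dirichlet's theorem, we can choose $\ell_2\notin S\cup\{\ell_1\}$ so that $v_0=s\ell_1\ell_2$ is as close as we wish to $v_p$ for all $p\in S$. Then (i) holds. At $P_p$ the right side of (\ref{conic}) is non-zero, so the partial derivatives $8ax$ and $6vw$ do not both vanish. The implicit function theorem gives (ii).

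We may also suppose that $(v_0,an)_p=\iota_p(P_p)$ for $p\in S$. By Lemma \ref{LE1}(iii) and (\ref{rec}), the symbols $(v_0,an)_p$ with $p\in S\cup\{\infty\}$ have product $1$. The symbol is trivial at $\ell_1$ and at the primes outside $S\cup\{\ell_1,\ell_2\}$. Hence it is trivial at $\ell_2$, which proves (iii).
\end{proof}

From now on, $P_p$ denotes the point given by Lemma \ref{LE2}(ii), and $x_p,v_0,w_p$ are its coordinates in (\ref{conic}). Define
\[
D:=-3av_0,\qquad K:=\Q(\sqrt D),\qquad g(q):=4n-v_0^3q^6.
\]
Then $K$ is a real quadratic field, ramified at $\ell_1$ and $\ell_2$ and unramified outside $S\cup\{\ell_1,\ell_2\}$. For $v=v_0q^2$, equation (\ref{conic}) is equivalent to
\begin{equation}\label{norm}
\mathrm{N}\bigl(2ax+qw\sqrt D\bigr)=ag(q).
\end{equation}

Write $K_p=K\otimes\Q_p$ and $\OO_p=\OO_K\otimes\Z_p$. For $p\notin S$ we have $\OO_p=\Z_p[\sqrt D]$. Let $T$ and $T_p$ be the groups of elements of norm $1$ in $K$ and $K_p$, and put $U_p:=T_p\cap\OO_p^\times$ for $p\notin S$.

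For $p\in S$, the element $\xi_p:=2ax_p+w_p\sqrt D$ has norm $ag(1)\neq0$. If $q$ is close to $1$ in $\Z_p$, then $g(q)/g(1)$ has a square root $\lambda_p(q)\in\Z_p$ close to $1$. By continuity, we can fix open subgroups $U_p\subseteq T_p\cap\OO_p^\times$ for $p\in S$, and an integer $e\geq3$ exceeding $\ord_pg(1)$ for all $p\in S$, with the following property.

\medskip
\noindent
(A) \emph{Let $p\in S$, $q\equiv1\pmod{p^e}$ and $v=v_0q^2$. If $x,w\in\Q_p$ and $2ax+qw\sqrt D$ lies in $\lambda_p(q)\xi_pU_p$, then $\bigl(x,\frac{v+w}2,\frac{v-w}2\bigr)\in\Omega_p$.}
\medskip

Let $\mathbf{T}$ be the restricted product of the $T_p$ with respect to the $U_p$, taken over all primes, and set
\[
G:=\mathbf{T}\Big/\,T\prod_pU_p.
\]
Suppose that $p\notin S$ splits in $K$ as $\fp\bar\fp$. Let $\tau_\fp\in G$ be the class of the element which is $(p,p^{-1})$ in $K_p=K_\fp\times K_{\bar\fp}$ and is $1$ at all other primes.

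\begin{lemma}\label{LE3}
The group $G$ is finite. For each $\gamma\in G$ there are infinitely many split primes $p=\fp\bar\fp$ such that $\tau_\fp=\gamma$ and $g$ has a root modulo $p$.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90, the map $\alpha\mapsto\alpha/\bar\alpha$ sends $K_p^\times$ onto $T_p$. For unramified $p\notin S$ it sends $\OO_p^\times$ onto $U_p$. It therefore induces a surjection from the finite id\`eles of $K$ to $G$. The kernel is open and contains $K^\times$, as well as $\OO_p^\times$ for every $p\notin S$. Thus $G$ is a quotient of a ray class group, and is finite. Class field theory identifies it with $\operatorname{Gal}(E/K)$ for an abelian extension $E$ unramified outside $S$, in such a way that $\tau_\fp$ is the Frobenius element of $\fp$.

Let $\mathfrak l$ be the prime of $K$ above $\ell_1$. Its uniformizer $\sqrt D$ is mapped to $-1\in U_{\ell_1}$, so $\mathfrak l$ splits completely in $E$. Put $K'=K(\sqrt{-3an})$. By Lemma \ref{LE2}(iv), either $K'=K$ or $\mathfrak l$ is inert in $K'$. In both cases $E\cap K'=K$. Hence $\gamma$ extends to an automorphism of $EK'$ that fixes $K'$.

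We claim that it extends further to an automorphism $\sigma$ of $\overline{\Q}$ that fixes a cube root of $4n$. This is clear if $4n$ is a cube in $K$. Otherwise, since $K$ is real, $X^3-4n$ has Galois group $S_3$ over $K$. It then has no root in the abelian extension $EK'$ of $K$. So it is irreducible over $EK'$, and the claim follows.

Apply Chebotarev's theorem to $\sigma$ in the Galois closure of $EK'(\sqrt[3]{4n})$ over $K$. We obtain infinitely many split primes $p=\fp\bar\fp$, not dividing $6anv_0$, such that $\tau_\fp=\gamma$, the number $-3an$ is a square modulo $p$, and $4n$ is a cube modulo $p$. Now $D$ is a square modulo $p$, and
\[
(-3an)D=9a^2nv_0.
\]
Therefore $4n/v_0^3$ is both a square and a cube in $\F_p^\times$. It is then a sixth power, and $g$ has a root modulo $p$.
\end{proof}

For each $\gamma\in G$, choose $|G|$ primes $p$ as in Lemma \ref{LE3}, together with the corresponding ideals $\fp$. We take all these primes to be distinct, outside $S\cup\{\ell_1,\ell_2\}$, and coprime to $g(1)$. Let $\PP$ be the set of them.

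\begin{lemma}\label{LE4}
Let $m\in\Q^\times$ satisfy $\ord_pm=1$ for all $p\in\PP$. Suppose that for every prime $p$ we are given $\eta_p\in K_p$ with $\mathrm{N}\eta_p=m$, and that $\eta_p\in\OO_p$ for $p\notin S$. Then there exists $\xi\in K$ with $\mathrm{N}\xi=m$, such that $\xi\in\eta_pU_p$ for $p\in S$ and $\xi\in\OO_p$ for $p\notin S$.
\end{lemma}

\begin{proof}
As $K$ is real, $m$ is a local norm at every place. By Hasse's norm theorem, $m=\mathrm{N}\xi_0$ for some $\xi_0\in K$. For almost all $p$, both $\eta_p$ and $\xi_0$ are units. Hence $(\eta_p/\xi_0)_p$ belongs to $\mathbf T$. Denote its class in $G$ by $\gamma^{-1}$.

For $p\in\PP$, the valuations of $\eta_p$ at $\fp$ and $\bar\fp$ are $0$ and $1$ in some order. So we may multiply $\eta_p$ by one of $(p,p^{-1})^{\pm1}$ and keep it in $\OO_p$. This multiplies the class by $\tau_\fp^{\pm1}$, with a sign that we cannot choose. Consider the $|G|$ primes attached to $\gamma$. If one of them supplies the factor $\gamma$, use it. Otherwise they all supply $\gamma^{-1}$, and we use $|G|-1$ of them. In either case the class becomes trivial, and the $\eta_p$ with $p\in S$ have not changed.

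Now there is $\beta\in T$ such that $\eta_p/\xi_0\in\beta U_p$ for all $p$. Take $\xi=\beta\xi_0$.
\end{proof}

By raising a unit of infinite order to a suitable power, we obtain a unit $\varepsilon\neq\pm1$ of $\OO_K$ that lies in $U_p$ for every $p$. We fix it.

\begin{lemma}\label{LE5}
Let $q$ be a sufficiently large prime, inert in $K$, such that $r=(q+1)/2$ is prime. Let $\xi\in\OO_q$, and suppose that $\mathrm{N}\xi$ is a non-zero square modulo $q$. Then $\xi\varepsilon^j\in\Z_q+q\OO_q$ for some integer $j$.
\end{lemma}

\begin{proof}
We have $\OO_q/q\OO_q=\F_{q^2}$. An element of $\F_{q^2}^\times$ is a square if and only if its norm is a square in $\F_q^\times$. In particular, $\xi$, $\varepsilon$ and all elements of $\F_q^\times$ are squares. The group $(\F_{q^2}^\times)^2/\F_q^\times$ has prime order $r$. If $q$ does not divide the non-zero integer $(\varepsilon-\bar\varepsilon)^2$, then the image of $\varepsilon$ in this group is non-trivial, and so generates it. Hence $\xi\varepsilon^j$ reduces to an element of $\F_q^\times$ for some $j$.
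\end{proof}

\section{Constructing the integer points}

We now suppose that $n$ is not twice a cube, that is, $4n$ is not a cube. The number $4n/v_0^3$ is then not a cube. It is not a square either, since its order at $\ell_1$ is $-3$. By Capelli's theorem, $g$ is irreducible over $\Q$.

Put
\[
M:=\ell_1\ell_2\prod_{p\in S}p^e\prod_{p\in\PP}p^2.
\]
By the Chinese remainder theorem, there is an integer $q_0$ such that
\begin{align}
&q_0\equiv1\pmod{p^e}\quad(p\in S),\qquad q_0\equiv1\pmod{\ell_1},\label{c1}\\
&\leg{q_0}{\ell_2}=-1,\qquad q_0\not\equiv-1\pmod{\ell_2},\label{c2}\\
&\ord_pg(q_0)=1\quad(p\in\PP).\label{c3}
\end{align}
Here (\ref{c2}) can be met because $\ell_2\geq5$. Condition (\ref{c3}) can be met because $g$ has a root modulo $p$, and this root is simple since $p\nmid6nv_0$.

Let $c=\pm\prod_{p\mid M}p^{\ord_pg(q_0)}$, and write
\[
g(q_0+Mt)=c\,h(t),
\]
where the sign is chosen so that $h$ has positive leading coefficient. For each $p\mid M$ we have $\ord_pg(q_0)<\ord_pM$. Consequently $h\in\Z[t]$, and all values of $h$ at integers are coprime to $M$.

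\begin{lemma}\label{LE6}
The three polynomials
\begin{equation}\label{polys}
q_0+Mt,\qquad \tfrac12(q_0+1+Mt),\qquad h(t)
\end{equation}
satisfy the assumptions of Hypothesis H.
\end{lemma}

\begin{proof}
They are irreducible over $\Q$, and have integer coefficients and positive leading coefficients. It remains to exclude a fixed prime divisor $p$. Write $q=q_0+Mt$.

Suppose first that $p\mid M$. We have seen that $p\nmid h(t)$. If $p\in S\cup\{\ell_1,\ell_2\}$, then (\ref{c1}) and (\ref{c2}) show that $p$ divides neither $q$ nor $(q+1)/2$. If $p\in\PP$, then $p$ divides $g(q)$, but it divides neither $g(0)=4n$ nor $g(-1)=g(1)$. Thus again $q\not\equiv0,-1\pmod p$.

Suppose next that $p\nmid M$. Then $q$ runs through all residues modulo $p$. The congruence $q(q+1)g(q)\equiv0\pmod p$ has at most $2+\gcd(6,p-1)$ solutions. This is less than $p$, because $2,3,7\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}(ii)]
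By Lemma \ref{LE6} and Hypothesis H, there are arbitrarily large $t$ for which
\[
q=q_0+Mt,\qquad r=(q+1)/2,\qquad \pi=h(t)
\]
are all prime. By (\ref{c1}) and (\ref{c2}), the quadratic character of $K$ takes the value $-1$ at $q$. So $q$ is inert in $K$. Also $q\equiv1$ modulo $8$ and modulo each prime factor of $an$, whence
\begin{equation}\label{anq}
\leg{an}{q}=1.
\end{equation}

We check the assumptions of Lemma \ref{LE4} for $m=ag(q)=ac\pi$. For $p\in S$ take $\eta_p=\lambda_p(q)\xi_p$. For $p=\ell_1,\ell_2$ we have $m\equiv4an\pmod p$, so $m$ is the square of a unit of $\Z_p$ by Lemma \ref{LE2}(iii). Each $p\in\PP$ splits and has $\ord_pm=1$, so $m$ is a norm from $\OO_p$. Every other prime $p\neq\pi$ is unramified and does not divide $m$, so $m$ is the norm of a unit of $\OO_p$.

It follows that $(m,D)_p=1$ at every prime $p\neq\pi$. The same holds at infinity, since $D>0$. The product formula gives $(m,D)_\pi=1$. As $\ord_\pi m=1$ and $\pi$ is unramified, $\pi$ splits in $K$. Thus $m$ is a norm from $\OO_\pi$ too.

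Lemma \ref{LE4} now gives $\xi\in K$ of norm $ag(q)$, which is integral outside $S$ and lies in $\lambda_p(q)\xi_pU_p$ for $p\in S$. Multiplication by $\varepsilon$ preserves these properties. Moreover $\mathrm{N}\xi\equiv4an\pmod q$. By (\ref{anq}) and Lemma \ref{LE5}, we may therefore assume that $\xi\in\Z_q+q\OO_q$. Then
\[
\xi=2ax+qw\sqrt D,
\]
where the rational numbers $x$ and $w$ are integral at every prime outside $S$.

Put $v=v_0q^2$, $y=(v+w)/2$ and $z=(v-w)/2$. By (\ref{norm}), the point $(x,y,z)$ lies on $W$. It is integral outside $S$. By (A), it lies in $\Omega_p\subseteq\Z_p^3$ for every $p\in S$. Hence it is a point of $W(\Z)$ with the required approximation property.
\end{proof}

\section{A square and two cubes}

\begin{proof}[Proof of Proposition \ref{PR2}]
Expansion verifies the identities
\begin{align*}
(3t+5)^2+t^3-(t+3)^3&=3t-2,\\
(3t+6)^2+t^3-(t+3)^3&=9t+9,\\
(4t^3+12t+12)^2-(2t^2+2t+4)^3-(2t^2-2t)^3&=192t+80.\qedhere
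\end{align*}
\end{proof}

The first two identities come from the conics with $y+z=-3$, whose binary form factors over $\Q$, and no novelty is claimed for them. The third reaches a progression inside the class $2$ modulo $3$. For other uses of polynomial substitutions of this kind, see \cite{Cub}.

\begin{proof}[Proof of Theorem \ref{TH1}]
If $n=2j^3$, which includes $n=0$, take $(x,y,z)=(0,j,j)$. If $n\equiv1\pmod3$, use Proposition \ref{PR2}. In the remaining cases we apply Theorem \ref{TH2}(ii) with $a=1$, taking for $S$ the set of primes that divide $6n$.

If $3\mid n$, choose a prime $\ell\equiv1\pmod{8|n|}$. If $n\equiv2\pmod3$, choose a prime $\ell\equiv1\pmod{8|n|}$ with $\ell\equiv2\pmod3$. In both cases
\[
\leg{n}{\ell}=1,\qquad n+\ell\equiv1\pmod3.
\]
We look for local points with $v=-\ell$, for which (\ref{conic}) reads
\[
4x^2-3\ell w^2=4n+\ell^3.
\]

If $p\geq5$ divides $n$, the left side is unimodular and the right side is a unit, so there is a solution in $\Z_p$. For $p=3$, the right side is congruent to $1$ modulo $3$, so there is a solution with $w=0$. For $p=2$, choose $x\in\{0,1\}$ with $x\not\equiv n\pmod2$. Then
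\[
4x^2-4n-\ell^3\equiv3\equiv3\ell\pmod8.
\]
Hence there is a solution with $w\in\Z_2^\times$. Since $v$ and $w$ are both odd, $y$ and $z$ lie in $\Z_2$.

We have found $P_p\in W(\Z_p)$ with $v=-\ell$ for all $p\in S$. By Lemma \ref{LE1}(iii) and the product formula,
\[
\iota_\infty\prod_{p\in S}\iota_p(P_p)=(-\ell,n)_\ell=\leg{n}{\ell}=1.
\]
So (\ref{rec}) holds, and $W(\Z)\neq\emptyset$.
\end{proof}

\section{Further remarks}

Hypothesis H is used only for the two linear polynomials and the sextic in (\ref{polys}). The linear ones ensure that $\varepsilon$ has large order modulo $q$. The sextic ensures that the last prime factor of $g(q)$ splits in $K$. An unconditional proof along these lines would have to produce values of a sextic that are norms from $K$, with simultaneous control of the order of a unit modulo the argument. We do not know how to do this. Without the hypothesis, the only classes of $n$ treated here are those of Proposition \ref{PR2}.

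When $n$ is twice a cube, $g$ is reducible, and the product formula alone no longer determines the splitting of the large prime factors of $g(q)$. This is why such $n$ are excluded from Theorem \ref{TH2}(ii). We make no claim about strong approximation for them.

\begin{thebibliography}{9}

\bibitem{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, Sur le principe de Hasse et l'approximation faible, et sur une hypoth\`ese de Schinzel, \emph{Acta Arith.} 41 (1982), 33--53.

\bibitem{CX} J.-L. Colliot-Th\'el\`ene and F. Xu, Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms, \emph{Compos. Math.} 145 (2009), 309--363.

\bibitem{Cub} \emph{Cubic Diophantine equations: integer solutions beyond direct search}, preprint (2026), arXiv:2612.06358.

\bibitem{DH} H. Davenport and H. Heilbronn, On Waring's problem: two cubes and one square, \emph{Proc. London Math. Soc.} (2) 43 (1937), 73--104.

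\bibitem{Gu} F. Gundlach, Integral Brauer--Manin obstructions for sums of two squares and a power, \emph{J. London Math. Soc.} (2) 88 (2013), 599--618.

\bibitem{Ha} Y. Harpaz, Integral points on log K3 surfaces, \emph{J. Eur. Math. Soc.} 21 (2019), 627--664.

\bibitem{JK} W. C. Jagy and I. Kaplansky, Sums of squares, cubes, and higher powers, \emph{Experiment. Math.} 4 (1995), 169--173.

\bibitem{Mi} V. Mitankin, Integral points on generalised affine Ch\^atelet surfaces, \emph{Bull. Sci. Math.} 159 (2020).

\bibitem{SS} A. Schinzel and W. Sierpi\'nski, Sur certaines hypoth\`eses concernant les nombres premiers, \emph{Acta Arith.} 4 (1958), 185--208.

\end{thebibliography}

\end{document}
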